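# A short proof of the Anderson–Joshi speed theorem for chemical arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Joshi designed eight mass-action modules for arithmetic. They proved that any finite circuit of these modules, all running in parallel, converges at least as fast as its slowest step. We give a short, self-contained proof for the same modules, with the same speed bounds, including all degenerate cases. Three of the modules are linear. The other five are instances of one equation, $w\dot x=x(p-qx)$ with $\lim w=\lvert\lim p\rvert$, and an elementary barrier argument handles this equation even when $w\to0$.

## 1. Background and contribution

**Previous results.** Buisman, ten Eikelder, Hilbers and Liekens [2] computed algebraic functions as limiting concentrations of reaction networks. Anderson and Joshi [1] gave modules whose speed is bounded below independently of the inputs. Their main result [1, Theorem 5.1 and Corollaries 5.2, 5.3] says that a composite computation is at least as fast as its slowest elementary step. The speed is at least $1$ if no root of zero is taken, and at least $1/(m_1\cdots m_n)$ if roots of zero of orders $m_1,\dots,m_n$ are taken.

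Their proof combines eight analytic lemmas with eight lemmas on the individual modules. It is the only proof I know. Later work addresses related questions:

- Jiang et al. [5] use input-to-state stability to give conditions under which composed networks reach the correct limit.
- Fan, Gao, He and Chen [4] bound the local speed at a stable equilibrium by the eigenvalues of the Jacobian. This does not cover a root of zero or a difference of equal numbers, where an auxiliary concentration tends to infinity.
- Chen and Huang [3] use the results of [1] in their analysis of readout modules.

**What is new.** The theorem and the modules are due to Anderson and Joshi. The contribution here is a simpler proof. Its main step is Lemma 3, which treats all five nonlinear modules at once. We regard the reciprocal $w$ of the auxiliary concentration as one more convergent coefficient, whose limit may be zero. The proof then needs no growth estimates, a priori bounds, comparison equations or integral estimates. We also prove global existence, which [1] assumes, and show that the bound $1/(m_1\cdots m_n)$ is attained.

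The two tools are classical, and both appear in [1]. Bernoulli's substitution $y\mapsto y^{-m}$ is used there following a suggestion of J. Hofbauer. A barrier argument like Lemma 1 is used there for one case of rectified subtraction. No result of [1] is assumed below.

## 2. The theorem

Let $0<\rho\le\infty$. We say that $f$ *converges to $f^*$ with speed at least $\rho$*, and write $f\to_\rho f^*$, if
$$f(t)-f^*=O(e^{-rt})\quad\text{as } t\to\infty,\qquad\text{for every } r\in(0,\rho).$$
This is equivalent to the definition in [1], namely $-\limsup_{t\to\infty} t^{-1}\ln\lvert f(t)-f^*\rvert\ge\rho$. Since $r$ ranges over an open interval, we may replace $O$ by $o$.

A *module* has one or two continuous nonnegative inputs $a\to_\alpha a^*$ and $b\to_\beta b^*$, an output $x$, and possibly an auxiliary species $y$. Table 1 lists the mass-action equations of the modules in [1, §4], with all rate constants equal to $1$. It also lists the value $x^*$ and the speed bound $s$ to be proved for each.

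**Table 1.**

| Module | Equations | Value $x^*$ | Speed $s$ |
|---|---|---|---|
| Identification | $\dot x=a-x$ | $a^*$ | $\min(\alpha,1)$ |
| Addition | $\dot x=a+b-x$ | $a^*+b^*$ | $\min(\alpha,\beta,1)$ |
| Multiplication | $\dot x=ab-x$ | $a^*b^*$ | $\min(\gamma,1)$ |
| Inversion ($a^*>0$) | $\dot x=x(1-ax)$ | $1/a^*$ | $\min(\alpha,1)$ |
| $m$th root ($m\ge2$) | $\dot y=y(1-ay^m)$, $\ \dot x=x(1-yx)$ | $(a^*)^{1/m}$ | $\min(\alpha,1)$ if $a^*>0$; $\ \min(\alpha/m,1)$ if $a^*=0$ |
| Absolute difference | $\dot y=y(1-(a-b)^2y^2)$, $\ \dot x=x(1-yx)$ | $\lvert a^*-b^*\rvert$ | $\min(\alpha,\beta,1)$ |
| Rectified subtraction | $\dot y=y(1-(a-b)^2y^2)$, $\ \dot x=yx(a-b-x)$ | $\max(a^*-b^*,0)$ | $\min(\alpha,\beta,1)$ |
| Partial real inversion (exactly one of $a^*,b^*$ is positive) | $\dot y=y(1-(a+b)y)$, $\ \dot x=yx(a-b-a^2x)$ | $1/a^*$ if $a^*>0$; $\ 0$ if $a^*=0$ | $\min(\alpha,\beta,1)$ |

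For multiplication,
$$\gamma=\begin{cases}\min(\alpha,\beta)&\text{if } a^*\ne0,\ b^*\ne0,\\ \alpha&\text{if } a^*=0,\ b^*\neq0,\\ \beta&\text{if } a^*\ne0,\ b^*=0,\\ \alpha+\beta&\text{if } a^*=b^*=0.\end{cases}$$

Initial values are arbitrary nonnegative numbers in the first three rows and arbitrary positive numbers in the last five. Positivity is also assumed in [1, Lemmas 3.7–3.9]. It is needed because in these rows a species that starts at zero stays there.

A *circuit* is a finite list of modules, each with its own species. Each input of a module is either the output of an earlier module or an *external input*. An external input is a continuous nonnegative function converging with a given positive speed, and a constant has speed $\infty$. All modules run simultaneously from time $0$. Inputs act only as catalysts, so connecting modules does not change their equations.

Applying Table 1 along the list assigns to each module $G$ a value $x_G^*$ and a speed $s_G$. We assume that the computation is well defined, meaning that the values satisfy the conditions in the two inversion rows. A *root of zero* is a root module with $a^*=0$.

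**Theorem (Anderson–Joshi).** *The equations of a circuit have a unique solution, which is nonnegative and exists for all $t\ge0$. Moreover:*

1. *The output of each module $G$ converges to $x_G^*$ with speed at least $s_G$. In particular, all outputs converge with speed at least $\min_G s_G$, the speed of the slowest elementary step.*
2. *Suppose that the external inputs are constant and that the roots of zero in the circuit have orders $m_1,\dots,m_n$. Then all outputs converge with speed at least $1/(m_1\cdots m_n)$. If there is no root of zero, they converge with speed at least $1$.*

Part 1 contains Theorem 5.1 of [1] and all eight of its module lemmas. Part 2 is Corollaries 5.2 and 5.3. Division, maximum and the dual-rail operations on signed numbers in [1, §§5–6] are circuits, so they are covered too.

## 3. The proof

We use two immediate consequences of the definition of speed.

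**(A)** If $f_i\to_\rho f_i^*$ for $i=1,\dots,d$, and $F$ is $C^1$ near $(f_1^*,\dots,f_d^*)$, then $F(f_1,\dots,f_d)\to_\rho F(f_1^*,\dots,f_d^*)$. This holds because $F$ is Lipschitz near that point.

**(B)** If $f\to_\alpha0$ and $g\to_\beta0$, then $fg\to_{\alpha+\beta}0$ and $\lvert f\rvert^{1/m}\to_{\alpha/m}0$.

Uniqueness holds throughout because the equations are locally Lipschitz in the unknowns. For existence, recall that a linear equation $\dot u=f-ku$ with continuous coefficients has global solutions. If $f\ge0$, then $u\exp\int_0^t k$ is nondecreasing. So $u$ stays nonnegative if $u(0)\ge0$, and stays positive if $u(0)>0$.

### 3.1 Three scalar lemmas

**Lemma 1 (barrier).** *Let $u$ be $C^1$ and let $r>0$. Suppose that $\dot u/u\le-r$ at all sufficiently large times at which $\lvert u\rvert>e^{-rt}$. Then $u=O(e^{-rt})$.*

*Proof.* Put $h=e^{rt}\lvert u\rvert$. After some time $T$, we have $\dot h/h=r+\dot u/u\le0$ wherever $h>1$. Thus $h$ cannot increase while it exceeds $1$, and $h(t)\le\max(1,h(T))$ for $t\ge T$. ∎

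**Lemma 2 (linear equation).** *Suppose that $\dot u=k(f-u)$ for large $t$, where $k$ and $f$ are continuous, $k\to k^*\in(0,\infty)$ and $f\to_\rho f^*$. Then $u\to_{\min(\rho,k^*)}f^*$.*

*Proof.* Fix $0<r<\min(\rho,k^*)$ and put $E=u-f^*$. At large times at which $\lvert E\rvert>e^{-rt}$,
$$\frac{\dot E}{E}=-k+k\,\frac{f-f^*}{E}\le-k+k\,e^{rt}\lvert f-f^*\rvert .$$
The right side tends to $-k^*<-r$, so Lemma 1 applies to $E$. ∎

**Lemma 3 (logistic equation).** *Let $0<\rho\le1$. Let $w>0$, $p$ and $q\ge0$ be continuous functions on $[0,\infty)$ that converge to $w^*,p^*,q^*$ with speed at least $\rho$. Assume that*
$$w^*=\lvert p^*\rvert,\qquad\text{and}\qquad q^*>0\ \text{ if }\ p^*\ge0 .$$
*Then the solution of*
$$w\dot x=x(p-qx),\qquad x(0)>0, \tag{1}$$
*exists and is positive for all $t\ge0$. If $p^*>0$ then $x\to_\rho p^*/q^*$. If $p^*\le0$ then $x\to_\rho0$.*

*Proof.* The substitution $z=1/x$ turns (1) into the linear equation $\dot z=q/w-(p/w)z$. Its solution is global and positive, hence so is $x$.

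Suppose that $p^*>0$. For large $t$ we can write
$$\dot z=\frac pw\Big(\frac qp-z\Big).$$
Here $p/w\to1$, and $q/p\to_\rho q^*/p^*>0$ by (A). Lemma 2 gives $z\to_\rho q^*/p^*$, and (A) gives $x\to_\rho p^*/q^*$.

Suppose that $p^*\le0$, and fix $0<r<\rho$. By (1), the inequality $\dot x/x\le-r$ is equivalent to
$$p+rw\le qx. \tag{2}$$
By Lemma 1, it suffices to check (2) at large times at which $x>e^{-rt}$.

- If $p^*<0$, the left side tends to $(1-r)p^*<0$, and the right side is nonnegative.
- If $p^*=0$, then $w^*=0$, so the left side is $o(e^{-rt})$. The right side exceeds $\tfrac12q^*e^{-rt}$, and $q^*>0$. ∎

### 3.2 A single module

We show that every module in Table 1 has a global nonnegative solution with $x\to_s x^*$.

**Identification, addition and multiplication.** These have the form $\dot x=f-x$ with $f=a$, $a+b$ or $ab$, so Lemma 2 applies with $k=1$. The speeds of $a$ and $a+b$ are at least $\alpha$ and $\min(\alpha,\beta)$. For the product, write
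$$ab-a^*b^*=b^*(a-a^*)+a^*(b-b^*)+(a-a^*)(b-b^*).$$
The three terms have speeds at least $\alpha$, $\beta$ and $\alpha+\beta$. Dropping those with a zero coefficient gives $ab\to_\gamma a^*b^*$.

**Inversion.** This is Lemma 3 with $w=p=1$ and $q=a$.

**The other four modules.** In each of these, the auxiliary equation has the form $\dot y=y(1-gy^m)$ with $g\ge0$. In terms of $w=1/y$, the module reads
$$\frac{d}{dt}(w^m)=m\,(g-w^m),\qquad w\dot x=x(p-qx), \tag{3}$$
with the following coefficients.

| Module | $m$ | $g$ | $p$ | $q$ |
|---|---|---|---|---|
| $m$th root | $m$ | $a$ | $w$ | $1$ |
| Absolute difference | $2$ | $(a-b)^2$ | $w$ | $1$ |
| Rectified subtraction | $2$ | $(a-b)^2$ | $a-b$ | $1$ |
| Partial real inversion | $1$ | $a+b$ | $a-b$ | $a^2$ |

The first equation in (3) is linear in $w^m$, so $w$ and $y$ are global and positive. If $g\to_\delta g^*$, Lemma 2 gives $w^m\to_{\min(\delta,m)}g^*$. Now take $m$th roots, using (A) if $g^*>0$ and (B) if $g^*=0$. This shows that $w$ converges to $w^*=(g^*)^{1/m}$ with speed at least
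$$\min(\delta,1)\ \text{ if } g^*>0,\qquad\quad\min(\delta/m,1)\ \text{ if } g^*=0 .$$

In every row this is the speed $s$ of Table 1. For the root, $\delta=\alpha$. In the other rows we take $\delta=\min(\alpha,\beta)$ when $g^*>0$. The only remaining case is $g=(a-b)^2$ with $a^*=b^*$, where $m=2$ and (B) gives $\delta=2\min(\alpha,\beta)$.

Hence $w$, $p$ and $q$ all converge with speed at least $s\le1$. In the first three rows, $w^*=\lvert p^*\rvert$ and $q^*=1$. In the last row exactly one of $a^*,b^*$ is positive, so $w^*=a^*+b^*=\lvert p^*\rvert$, and $p^*\ge0$ forces $q^*=(a^*)^2>0$. Lemma 3 therefore applies with $\rho=s$, and the limit it gives is the value $x^*$ in Table 1.

### 3.3 Circuits

Proceed by induction along the list of modules. The inputs of $G$ are external inputs or earlier outputs. They are therefore continuous and nonnegative on $[0,\infty)$, and converge to their assigned values with at least their assigned speeds. By §3.2, the solution of $G$ is global and nonnegative, and $x_G\to_{s_G}x_G^*$. This proves existence and part 1.

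For part 2, put $\mu_G=m$ if $G$ is an $m$th root of zero, and $\mu_G=1$ otherwise. Every row of Table 1 satisfies
$$s_G\ge\min(\alpha,\beta,1)/\mu_G,$$
with $\beta$ omitted for modules with one input. Constant inputs have speed $\infty$. By induction, $s_G\ge\prod_H\mu_H^{-1}$, where $H$ runs over $G$ and the modules before it. This product is at least $1/(m_1\cdots m_n)$. ∎

## 4. Remarks

**The bound in part 2 is attained.** Suppose that an $m$th root module has input $a=ce^{-\alpha t}$, with $c>0$ and $0<\alpha\le1$. Put $\theta=\alpha/m$. Substitution shows that
$$w=\Big(\frac{c}{1-\theta}\Big)^{1/m}e^{-\theta t},\qquad x=(1+\theta)\,w$$
is a positive solution of (3). The output has the same form as the input, with $\alpha$ replaced by $\alpha/m$.

An identification module with constant input $0$ and initial value $1$ has output $e^{-t}$. Follow it by roots of orders $m_1,\dots,m_n$, with the initial values given by the formula above. The final output has speed exactly $1/(m_1\cdots m_n)$.

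This example also shows why the speed of an elementary step must be understood as its speed inside the circuit, as in the module lemmas of [1] and in §2. In isolation, with constant inputs, every module has speed at least $1$.

**Comparison with the original proof.** The proof in [1] contains seven separate analyses of differential equations. They are replaced as follows.

| Argument in [1] | Replacement |
|---|---|
| Lemma 3.6: an a priori bound, comparison with a frozen-coefficient equation, and variation of constants with a resonant case | The one inequality in Lemma 2 |
| Lemma 3.7: upper and lower a priori bounds, then Bernoulli's substitution | The substitution alone |
| Lemma 3.8: comparison for a negative growth rate | Inequality (2) |
| Lemma 3.9: exponential growth of the auxiliary species | Lemma 2 and (B), applied to $w^m$ |
| Lemma 4.4, root of zero: rescaling and comparison with an explicit logistic solution | Inequality (2) |
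| Lemma 4.8, equal inputs: rescaling and an invariant region with tuned constants | Inequality (2) |
| Lemma 4.9, negative input: a further comparison equation | Inequality (2) |

The preliminary Lemmas 3.2–3.5 of [1] are replaced by the $O$-form of the definition of speed, rules (A) and (B), and the product identity in §3.2.

## References

[1] D. F. Anderson and B. Joshi, *Chemical mass-action systems as analog computers: implementing arithmetic computations at specified speed*, Theoretical Computer Science 1025 (2025), 114983. Statement numbers refer to the April 2024 version, arXiv:2404.04396.

[2] H. J. Buisman, H. M. M. ten Eikelder, P. A. J. Hilbers and A. M. L. Liekens, *Computing algebraic functions with biochemical reaction networks*, Artificial Life 15 (2009), 5–19.

[3] H.-L. Chen and X. Huang, *Bounded analog complexity*, arXiv:2607.12234 (2026).

[4] Y. Fan, C. Gao, S. He and J. Chen, *On the convergence rate lower bound of biochemical computational modules*, arXiv:2608.12109 (2026).

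[5] R. Jiang, Y. Fan, D. Fan, C. Gao and D. Dochain, *Input-to-state stability-based chemical reaction networks composition for molecular computations*, arXiv:2506.12056 (2025).
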